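\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Sharp limit theorems\\for all albums in the extended coupon collector's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A collector of $n$ coupon types passes duplicates down a line of brothers. We study the number of empty spots in the $r^{th}$ brother's album when the collector finishes. For equiprobable types, we approximate its distribution by an extreme value law with shape parameter $r/\ln n-1$. We prove that the Kolmogorov distance has the exact order $\min\{1,\,r/\ln^2n+r!/\ln^rn\}$ for all $n$ and $r$. The known exponential limit is thus the beginning of a Weibull--Gumbel--Fr\'echet transition. A single exponential variable governs all the albums, uniformly in $r$. For arbitrary coupon probabilities and fixed $r$, we find all possible scaling limits. The limit is exponential if and only if the completion time is asymptotically Gumbel.
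\end{abstract}

\section{Introduction}

Few models of discrete probability have been revisited as often as that of the coupon collector. This paper concerns the version in which duplicates are handed on to other collectors (see \cite{Pint}, \cite{Foa01}, \cite{Foa03}, \cite{AOR}, and \cite{DP18}).

Coupons of $n$ types are drawn independently, type $i$ having probability $p_i>0$. Unless we say otherwise, $p_i=1/n$. The first copy of each type goes to album $0$, which belongs to the main collector. The second copy goes to album $1$, which belongs to his next brother, and so forth. Let $T_r^{(n)}$ be the number of draws needed to fill album $r$, and let $U_r^{(n)}$ be the number of empty spots in that album at time $T_0^{(n)}$. Then $U_0^{(n)}=0$, and $S_r^{(n)}=U_r^{(n)}-U_{r-1}^{(n)}$ counts the types drawn exactly $r$ times.

Erd\H{o}s and R\'enyi \cite{ER} showed that $T_0^{(n)}/n-\ln n$ has a Gumbel limit. Answering a question from \cite{DP18}, Ilienko \cite[Theorem 2.1]{Il} proved that
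\begin{equation}\label{Il}
\biggl(\frac{r!\,U_r^{(n)}}{\ln^rn},\,r\in\mathbb N\biggr)\xrightarrow d(E,E,\ldots)\quad\text{in }\mathbb R^\infty,\qquad E\sim\mathsf{Exp}(1).
\end{equation}
Long \cite{Long} gave another proof, together with convergence of moments. Since $\mathbb R^\infty$ carries the product topology, \eqref{Il} describes only boundedly many albums, whereas about $\e\ln n$ albums have been started by time $T_0^{(n)}$.

The two ends of this range are understood. Saunders \cite{Sau} obtained the exponential limit of $r!\,S_r^{(n)}/\ln^rn$ for $r=o(\ln n)$. He also found mixed Poisson limits of $S_r^{(n)}$ along subsequences for $r=\kappa_n+O(1)$, where
\[\kappa_n=\e\ln n-\tfrac12\ln\ln n.\]
The largest multiplicity of a coupon lies in this window; its oscillating distribution was studied by Ivchenko \cite{Iv} and by Gnedin, Janson and Malinovsky \cite{GJM}. Saunders asked what happens between the two ends, and also when the number of collections to be completed grows with $n$. Ilienko asked for the rate in \eqref{Il} in the Wasserstein distance. Both raised the problem of unequal probabilities. For that case, the asymptotics of $\EE U_r^{(n)}$ are known under regularity assumptions (\cite{DP18}, \cite{Long}), and equal probabilities are known to maximize this mean (\cite{DS}, \cite{Long}).

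We address all these questions. Our main result, Theorem \ref{main}, replaces the exponential law by a one-parameter family and determines the error of approximation, up to absolute constants, for every $n$ and $r$. The error tends to zero exactly when $\kappa_n-r\to\infty$, so the whole gap left in \cite{Sau} is filled. Theorem \ref{unif} gives the corresponding joint statement in the supremum norm, again with the optimal range and rate. Theorem \ref{wass} gives the Wasserstein rate for the coordinates of \eqref{Il}, and Theorem \ref{ref} allows any album to determine the stopping time.

We then drop every assumption on the probabilities. Theorem \ref{univ} approximates all the $U_r^{(n)}$ by functions of one exponential variable. Theorem \ref{class} lists the limits that can replace the right-hand side of \eqref{Il}, and Theorem \ref{iff} says exactly when \eqref{Il} survives.

In place of the thinned point processes of \cite{Il}, we condition on the poissonized completion time. For equal probabilities this produces a mixture of binomial laws. Estimating the binomial noise by its standard deviation would not give the sharp rate. We instead write the distribution function as an average over a uniform order statistic, so that the first-order contribution of the noise cancels.

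\section{Preliminaries and main results}

We use Holst's poissonization \cite{Hol}. Let $N_1,\ldots,N_n$ be independent Poisson processes with rates $\lambda_i=np_i$, whose jumps represent the draws. Let $\tau$ be the first time at which all of them are positive, and let $I$ be the type drawn at time $\tau$. Then $U_r^{(n)}=\card\{i\colon N_i(\tau)\le r\}$, and
\[\PP\{\tau\le t\}=\e^{-\Lambda(t)},\qquad\Lambda(t)=-\sum_{i=1}^n\ln\bigl(1-\e^{-\lambda_it}\bigr).\]
Throughout the paper we put
\[E=\Lambda(\tau).\]
This variable is $\mathsf{Exp}(1)$-distributed for every $n$ and every choice of the $p_i$.

Write $\pi_k(t)=\e^{-t}t^k/k!$ and $Q_r(t)=\sum_{k=0}^r\pi_k(t)$. The event $\{\tau\in\mathrm dt,I=i\}$ means that $N_i$ first jumps in $\mathrm dt$ and that $N_k(t)\ge1$ for $k\ne i$. Hence $N_I(\tau)=1$ and, given $(\tau,I)$, the other counts are independent, with $\PP\{N_i(\tau)\le r\mid\tau,I\}=q_r(\lambda_i\tau)$, where
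\begin{equation}\label{q}
q_r(t)=\frac{Q_r(t)-\e^{-t}}{1-\e^{-t}}=Q_r(t)-\e^{-t}\bigl(1-q_r(t)\bigr).
\end{equation}

We denote by $d_K$ and $d_W$ the Kolmogorov and Wasserstein distances, that is, the $L^\infty$ and $L^1$ distances between distribution functions. The notation $\xi_n=O_{\PP}(\sigma_n)$ means that $\xi_n/\sigma_n$ is tight, and $\xi_n=o_{\PP}(\sigma_n)$ that it tends to zero in probability. The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless a dependence is indicated.

We begin with equal probabilities. For $n\ge3$ and $r\in\mathbb N$, set
\[L=\ln n,\qquad b_r=\frac{L^r}{r!},\qquad a_r=\sum_{k=0}^r\frac{L^k}{k!},\qquad X_r^{(n)}=\frac{U_r^{(n)}-a_r}{b_r}.\]
For $\alpha\ge0$ and $y>0$, let
\[g_\alpha(y)=\int_1^yz^{-\alpha}\dd z=\begin{cases}(y^{1-\alpha}-1)/(1-\alpha),&\alpha\ne1,\\ \ln y,&\alpha=1.\end{cases}\]
The variable $-g_\alpha(E)$ has the generalized extreme value law with shape parameter $\alpha-1$.

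\begin{theorem}\label{main}
Let $\varepsilon_r=r/\ln^2n+r!/\ln^rn$. For all $n\ge3$ and $r\in\mathbb N$,
\[c\min\{1,\varepsilon_r\}\le d_K\bigl(X_r^{(n)},\,g_{r/L}(E)\bigr)\le C\min\{1,\varepsilon_r\}.\]
\end{theorem}

The sequence $b_r$ is unimodal, with $b_1=L$. By Stirling's formula, $b_r\sim\e^{\kappa_n-r}/\sqrt{2\pi\e}$ for $r=\kappa_n+O(1)$. Thus, for $r=r_n$,
\begin{equation}\label{range}
\varepsilon_r\to0\iff b_r\to\infty\iff\kappa_n-r\to\infty.
\end{equation}

\begin{corollary}\label{cor}
Let $r=r_n$ satisfy $\kappa_n-r\to\infty$ and $r/\ln n\to\alpha\in[0,\e]$. Then
\begin{alignat*}{2}
U_r^{(n)}/b_r&\xrightarrow dE^{1-\alpha}/(1-\alpha)&\qquad&\text{if }\alpha<1\quad\text{(Weibull)},\\
\bigl(a_r-U_r^{(n)}\bigr)/b_r&\xrightarrow d-\ln E&&\text{if }\alpha=1\quad\text{(Gumbel)},\\
\bigl(n-U_r^{(n)}\bigr)/b_r&\xrightarrow dE^{1-\alpha}/(\alpha-1)&&\text{if }\alpha>1\quad\text{(Fr\'echet)}.
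\end{alignat*}
For an arbitrary sequence $r=r_n$, we have $r!\,U_r^{(n)}/\ln^rn\xrightarrow dE$ if and only if $r=o(\ln n)$.
\end{corollary}

Indeed, comparison with geometric series gives $a_r/b_r\to1/(1-\alpha)$ for $\alpha<1$, and $(n-a_r)/b_r\to1/(\alpha-1)$ for $\alpha>1$. So the three limits follow from Theorem \ref{main}. For the last claim, an exponential limit requires $b_r\to\infty$, because $U_r^{(n)}\ge1$. We may then pass to subsequences along which $r/L$ converges, and note that $a_r/b_r\to\infty$ if $\alpha\ge1$.

The next result treats all albums at once.

\begin{theorem}\label{unif}
Let $R=R_n\ge2$ satisfy $\kappa_n-R\to\infty$, and put $\sigma_n=L^{-1/2}+b_R^{-1/2}$. Then
\begin{gather}
\max_{1\le r\le R}\bigl|X_r^{(n)}-g_{r/L}(E)\bigr|=O_{\PP}(\sigma_n),\label{unifU}\\
\max_{1\le r\le R}\biggl|\frac{r!\,S_r^{(n)}}{\ln^rn}-E^{1-r/\ln n}\biggr|=O_{\PP}(\sigma_n).\label{unifS}
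\end{gather}
In \eqref{unifU}, $O_{\PP}$ cannot be improved to $o_{\PP}$, even if $E$ is replaced by other $\mathsf{Exp}(1)$ variables.
\end{theorem}

\begin{theorem}\label{wass}
Uniformly in $2\le r\le\frac12\ln n$,
\[d_W\biggl(\frac{r!\,U_r^{(n)}}{\ln^rn},\,E\biggr)=\frac r{\ln n}\int_0^\infty y\,|1-\ln y|\,\e^{-y}\dd y+O\Bigl(\frac{r^2}{\ln^2n}\Bigr).\]
For $r=1$, this distance has the exact order $1/\ln n$.
\end{theorem}

The power law in \eqref{unifS} persists for other stopping times. Let $S_{r,m}^{(n)}$ be the number of types drawn exactly $r$ times by time $T_m^{(n)}$.

\begin{theorem}\label{ref}
Let $m=m_n\ge0$ be any sequence of integers, and let $t=t_n$ solve $nQ_m(t)=1$. There are $\mathsf{Exp}(1)$ variables $E_n$ such that, whenever $r=r_n>m$ and $n\pi_r(t)\to\infty$,
\[\frac{S_{r,m}^{(n)}}{n\pi_r(t)}=E_n^{(t-r)/(t-m)}+o_{\PP}(1).\]
\end{theorem}

For the rest of this section, the probabilities $p_i=p_i^{(n)}>0$ are arbitrary. Put
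\[M_r(t)=\sum_{i=1}^nQ_r(\lambda_it).\]
Note that $M_r(\tau)=M_r(\Lambda^{-1}(E))$ is a non-random increasing function of $E$.

\begin{theorem}\label{univ}
For all $n,r\in\mathbb N$ and all probabilities $p_i$,
\[\EE\biggl(\sqrt{M_r(\tau)}\;\sup_{j\ge r}\Bigl|\frac{U_j^{(n)}}{M_j(\tau)}-1\Bigr|\biggr)\le C.\]
\end{theorem}

Let $\mathcal M$ be the set of finite measures $\mu$ on $[0,\infty)$ whose Laplace transform $\phi_\mu(s)=\int\e^{-sv}\mu(\mathrm dv)$, $s\in\mathbb R$, takes arbitrarily large finite values. Such a $\phi_\mu$ is finite exactly on an interval $(s_*,\infty)$ with $-\infty\le s_*<0$, and maps it bijectively onto $(\mu\{0\},\infty)$. Define
\[V_j^\mu(y)=\begin{cases}\bigl|\phi_\mu^{(j)}\bigl(\phi_\mu^{-1}(y)\bigr)\bigr|,&y>\mu\{0\},\\0,&y\le\mu\{0\}.\end{cases}\]

\begin{theorem}\label{class}
Let $\ell_n\to\infty$. Suppose that, for one fixed $r\in\mathbb N$, the variables $U_r^{(n)}/\ell_n^r$ converge in distribution to a limit which is not a.s.\ zero. Then every subsequence has a further subsequence along which
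\begin{equation}\label{classeq}
\biggl(\frac{j!\,U_j^{(n)}}{\ell_n^j},\,j\in\mathbb N\biggr)\xrightarrow d\bigl(V_j^\mu(E),\,j\in\mathbb N\bigr)\quad\text{in }\mathbb R^\infty
\end{equation}
for some $\mu\in\mathcal M$. Conversely, for each $\mu\in\mathcal M$ there are probabilities $p_i^{(n)}$ and numbers $\ell_n\to\infty$ for which \eqref{classeq} holds along some sequence of values of $n$.
\end{theorem}

For example, $\mu=\delta_1$ gives $(E,E,\ldots)$, whereas $\mu(\mathrm dv)=\e^{-v}\mathrm dv$ gives $V_j^\mu(E)=j!\,E^{j+1}$.

\begin{theorem}\label{iff}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $U_r^{(n)}/c_n\xrightarrow dE$ for some fixed $r\in\mathbb N$ and some $c_n>0$.
\item[(b)] $\bigl(j!\,U_j^{(n)}/\ell_n^j,\,j\in\mathbb N\bigr)\xrightarrow d(E,E,\ldots)$ in $\mathbb R^\infty$ for some $\ell_n>0$.
\item[(c)] $\PP\{T_0^{(n)}\le A_n+B_ns\}\to\exp(-\e^{-s})$, $s\in\mathbb R$, for some $A_n\in\mathbb R$ and $B_n>0$.
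\end{enumerate}
If (c) holds, then (b) holds with $\ell_n=A_n/B_n$ for large $n$.
\end{theorem}

\begin{remark}
With $A_n=n\ln n$ and $B_n=n$ we recover \eqref{Il}. Condition (c) has been verified for large classes of unequal probabilities in \cite{DP12}. For instance, it holds with $A_n/B_n\sim\ln n$ when $p_i$ is proportional to $i^{-\gamma}$, $\gamma>0$. So \eqref{Il} holds unchanged for these Zipf laws.
\end{remark}

\section{Smoothing by order statistics}

Let $\beta_1<\ldots<\beta_{n-1}$ be the order statistics of $n-1$ independent uniform variables on $[0,1]$, and put $\beta_0=0$, $\beta_n=1$. Recall that
\begin{equation}\label{beta}
\EE\beta_k=\frac kn,\qquad\Var\beta_k=\frac1{n+1}\cdot\frac kn\Bigl(1-\frac kn\Bigr).
\end{equation}
For equal probabilities, $U_r^{(n)}-1$ is $\mathsf{Bin}(n-1,q_r(\tau))$-distributed given $\tau$. The function $q_r$ decreases strictly from $1$ to $0$ on $(0,\infty)$. This is seen by dividing the numerator and the denominator of
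\[\frac{1-q_r(t)}{q_r(t)}=\frac{\sum_{k>r}t^k/k!}{\sum_{k=1}^rt^k/k!}\]
by $t^r$. So the distribution function $\Phi$ of $q_r(\tau)$ is continuous. Since $\PP\{\mathsf{Bin}(n-1,u)<k\}=\PP\{\beta_k>u\}$ for $0<u<1$, we obtain
\begin{equation}\label{mix}
\PP\{U_r^{(n)}\le k\}=\EE\Phi(\beta_k),\qquad0\le k\le n.
\end{equation}
We will apply the following lemma to a smooth approximation of $\Phi$. Estimates with the weight $u(1-u)$ are standard for Bernstein-type operators (see \cite{DT}).

\begin{lemma}\label{smooth}
Let $\Psi\in C^2[0,1]$ and $\Delta_k=\EE\Psi(\beta_k)-\Psi(k/n)$. Then
\[\max_{0\le k\le n}|\Delta_k|\le\frac1n\sup_{u}u(1-u)|\Psi''(u)|,\qquad\sum_{k=0}^n|\Delta_k|\le\int_0^1u|\Psi''(u)|\dd u.\]
\end{lemma}

\begin{proof}
Clearly $\Delta_0=\Delta_n=0$. Let $u_0=k/n\in(0,1)$, and let $K$ be the supremum above. The remainder $|\Psi(v)-\Psi(u_0)-\Psi'(u_0)(v-u_0)|$ is at most
\[K\int_{u_0}^v\frac{v-u}{u(1-u)}\dd u=K\Bigl(v\ln\frac v{u_0}+(1-v)\ln\frac{1-v}{1-u_0}\Bigr)\le K\frac{(v-u_0)^2}{u_0(1-u_0)},\]
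where we used $\ln z\le z-1$. The first bound now follows from \eqref{beta}.

Next, $\Psi(v)$ differs from $\int_0^1(u-v)_+\Psi''(u)\dd u$ by an affine function. Hence $\Delta_k=\int_0^1K_k(u)\Psi''(u)\dd u$, where $K_k(u)=\EE(u-\beta_k)_+-(u-k/n)_+$. By Jensen's inequality, $K_k\ge0$. The second bound follows from
\[\sum_{k=1}^{n-1}K_k(u)\le(n-1)\frac{u^2}2-n\int_{1/n}^1(u-v)_+\dd v\le u.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

From now on we omit the superscript $(n)$. Write $a=a_r$, $b=b_r$, $\alpha=r/L$, $g=g_\alpha$, $\delta=r/L^2$, and $\varepsilon=\delta+1/b$. Note that $b\le n$. Let $F$ be the distribution function of $g(E)$. At the point $x=g(y)$,
\begin{equation}\label{F}
F(x)=1-\e^{-y},\qquad F'(x)=y^\alpha\e^{-y},\qquad F''(x)=(\alpha-y)y^{2\alpha-1}\e^{-y}.
\end{equation}
In particular, $F$ is Lipschitz on $\mathbb R$ with an absolute constant if $\alpha\le3$. Put
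\[x(u)=\frac{nu-a}b,\qquad\Psi(u)=F(x(u)),\qquad\rho=\rho_r=\begin{cases}n/b^2,&\frac12<\alpha<2,\\1/b,&\text{otherwise}.\end{cases}\]

\begin{lemma}\label{curv}
Let $\alpha\le3$. Then $\rho\le1/b+Cn^{-1/5}$, $\Psi\in C^2[0,1]$, and, for $u\in[0,1]$,
\[u(1-u)|\Psi''(u)|\le Cn\rho,\qquad\frac{nu(1-u)}{b^2}\le C\rho\bigl(1+|x(u)|\bigr).\]
\end{lemma}

\begin{proof}
By Stirling's formula, $b\ge n^{\alpha(1-\ln\alpha)}/(\e\sqrt r)$. The exponent exceeds $0.61$ on $[\frac12,2]$. Hence $n/b^2\le Cn^{-1/5}$ there, which proves the first claim.

Comparison with geometric series gives $a<b/(1-\alpha)$ if $\alpha<1$, and $n-a<b/(\alpha-1)$ if $\alpha>1$. Therefore
\begin{equation}\label{geom}
1+(1-\alpha)x(u)>\begin{cases}(1-\alpha)nu/b,&\alpha<1,\\(\alpha-1)n(1-u)/b,&\alpha>1.\end{cases}
\end{equation}
Thus, for every $u\in[0,1]$, we have $x(u)=g(y)$ for some $y>0$, and $y^{1-\alpha}=1+(1-\alpha)x(u)$. This is also true for $\alpha=1$. In particular, $\Psi\in C^2[0,1]$.

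By \eqref{geom}, $nu(1-u)/b^2\le2\rho y^{1-\alpha}$ if $\alpha\notin(\frac12,2)$. If $\alpha\in(\frac12,2)$, then trivially $nu(1-u)/b^2\le\rho$. This proves the last inequality of the lemma. It also proves the remaining one, because $\Psi''(u)=(n/b)^2F''(x(u))$ and, by \eqref{F}, $y^{1-\alpha}|F''|\le C$ for $\alpha\le3$, while $|F''|\le C$ for $\alpha\in(\frac12,2)$.
\end{proof}

We now compare $\Psi$ with $\Phi$. The variable $Y=n\e^{-\tau}=n(1-\e^{-E/n})$ satisfies
\begin{equation}\label{Y}
0\le E-Y\le\frac{E^2}{2n},\qquad0\le\PP\{Y\le y\}-(1-\e^{-y})\le\frac1n\quad(0<y<n).
\end{equation}
For $0<y<n$, put $w(y)=q_r(L-\ln y)$ and $f(y)=x(w(y))$. Then $w$ is an increasing bijection of $(0,n)$ onto $(0,1)$, and
\begin{equation}\label{PhiPsi}
q_r(\tau)=w(Y),\qquad\Phi(w(y))=\PP\{Y\le y\},\qquad\Psi(w(y))=F(f(y)).
\end{equation}
Since $Q_r'=-\pi_r$ and $nQ_r(L)=a$, formula \eqref{q} gives
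\begin{equation}\label{f}
f(y)=h(y)-\frac{y(1-w(y))}b,\qquad h(y)=\int_1^y\Bigl(1-\frac{\ln z}L\Bigr)^r\dd z.
\end{equation}
With $v=\ln z/L<1$, we have $z^\alpha h'(z)=(\e^v(1-v))^r$. Here $\max\{0,1-v^2\}\le\e^v(1-v)\le1$, and $\e^v(1-v)\le\e^{-v^2/2}$ for $v\ge0$. Consequently,
\begin{equation}\label{h}
1-\delta\ln^2z\le z^\alpha h'(z)\le1\quad(0<z<n),\qquad z^\alpha h'(z)\le\e^{-\frac12\delta\ln^2z}\quad(1\le z<n),
\end{equation}
and so
\begin{equation}\label{fg}
|f(y)-g(y)|\le\delta\Bigl|\int_1^yz^{-\alpha}\ln^2z\dd z\Bigr|+\frac yb.
\end{equation}

\begin{lemma}\label{close}
If $\alpha\le3$ and $\varepsilon\le\frac12$, then $\sup_{[0,1]}|\Phi-\Psi|\le C\varepsilon$.
\end{lemma}

\begin{proof}
Since $1/n\le\varepsilon$, by \eqref{Y} and \eqref{PhiPsi} it suffices to prove that $|F(f(y))-F(g(y))|\le C\varepsilon$ for $0<y<n$.

Let $y\le1$. By \eqref{h}, $g(y)\le h(y)\le0$, so $h(y)=g(\zeta(y))$ with $y\le\zeta(y)\le1$. Differentiation gives $\zeta'(y)=\zeta(y)^\alpha h'(y)\ge1-\delta\ln^2y$. Integrating over $[y,1]$ and using $\zeta(1)=1$, we get $\zeta(y)-y\le2\delta$. Hence $|F(h(y))-F(g(y))|\le2\delta$. Moreover, $|F(f(y))-F(h(y))|\le C/b$ by \eqref{f}.

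Next, let $1\le y\le y_*=(2\varepsilon)^{-1/5}$; note that $y_*<n$. By \eqref{f}--\eqref{fg} and $\ln^2y\le y$, we have $0\le g(y)-f(y)\le\varepsilon y^2$. On the other hand, $\varepsilon y^5\le\frac12$ and $g(y)-g(y-\varepsilon y^5)\ge\varepsilon y^{5-\alpha}\ge\varepsilon y^2$. Therefore
\[0\le F(g(y))-F(f(y))\le\e^{-y}\bigl(\e^{\varepsilon y^5}-1\bigr)\le2\varepsilon y^5\e^{-y}\le C\varepsilon.\]
Finally, for $y>y_*$, monotonicity shows that both $F(f(y))$ and $F(g(y))$ lie within $\e^{1/2-y_*}\le C\varepsilon$ of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the distance in the theorem by $d$. The function $g$ maps $[1,2]$ into $[0,1]$. The variable $X_r$ lives on a lattice of span $1/b$, whose complement in $[0,1]$ consists of at most $b+2$ intervals. One of them contains $g(E)$ with probability at least $(\e^{-1}-\e^{-2})/(b+2)$, and never contains $X_r$. Hence, for all $n$ and $r$,
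\begin{equation}\label{lattice}
d\ge\frac c{b+2}.
\end{equation}
This proves the theorem when $b$ is below any given absolute constant. So we may assume that $b$, and thus $n$, is large. Since $b\le(\e/\alpha)^r$, it follows that $\alpha<\e$ and that $\varepsilon$ is small.

By \eqref{mix} and Lemmas \ref{smooth} and \ref{curv},
\begin{equation}\label{key}
\PP\{X_r\le x(k/n)\}-F(x(k/n))=\EE(\Phi-\Psi)(\beta_k)+O(\rho),\qquad0\le k\le n.
\end{equation}
As $\delta\ge L^{-2}$, we have $\rho\le C\varepsilon$. By Lemma \ref{close}, the right-hand side of \eqref{key} is $O(\varepsilon)$. Between consecutive points $x(k/n)$, the function $F$ changes by at most $C/b$. Outside $[x(0),x(1)]$ we use monotonicity. Thus $d\le C\varepsilon$.

For the lower bound, let $2\le y\le4$. By \eqref{h},
\[g(y)-h(y)\ge\int_1^2z^{-3}\bigl(1-\e^{-\frac12\delta\ln^2z}\bigr)\dd z\ge c\delta.\]
Also $f(y)\le h(y)$, $h(y)\ge0$, and $F'\ge\e^{-4}$ on $[0,g(4)]$. Together with \eqref{Y} and \eqref{PhiPsi}, this shows that $\Phi-\Psi\ge c\delta$ on $J=[w(2),w(4)]$.

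By \eqref{fg}, $|x(u)|\le C$ on $J$, and $J$ has length $(f(4)-f(2))b/n\ge cb/n$. Choose $k$ with $k/n$ nearest to the midpoint of $J$. Chebyshev's inequality, \eqref{beta}, and Lemma \ref{curv} give
\[\PP\{\beta_k\notin J\}\le\frac{Cn}{b^2}\cdot\frac kn\Bigl(1-\frac kn\Bigr)\le C\rho.\]
So \eqref{key} yields $d\ge c\delta-C\rho$. Since $n^{-1/5}=o(L^{-2})$ and $n$ is large, we obtain $d\ge c\delta-C/b$. In view of \eqref{lattice}, both $1/b$ and $\delta$ are at most $Cd$.
\end{proof}

\section{Proof of Theorems \ref{unif}, \ref{wass}, and \ref{ref}}

In the first two proofs we keep the notation of Section \ref{mainsec}.

\begin{proof}[Proof of Theorem \ref{unif}]
Fix $K>1$, let $n$ be large, and work on the event $\{1/K\le E\le K\}$. The conditional binomial law of $U_r-1$, together with \eqref{Y}, \eqref{fg}, and Lemma \ref{curv}, gives for $r\le R$
\begin{equation}\label{cond}
\bigl|\EE(X_r\mid\tau)-g_{r/L}(E)\bigr|\le C_K\varepsilon_r,\qquad\Var(X_r\mid\tau)\le\frac{nw(Y)(1-w(Y))}{b_r^2}\le C_K\rho_r.
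\end{equation}
By unimodality of $b_r$, we have $\max_{r\le R}\varepsilon_r\le4/L+1/b_R$. Further, $b_r\ge2b_{r-1}$ for $r\le L/2$, and $b_{r+1}\le b_r/2$ for $r\ge2L$. Hence
\[\sum_{r=1}^R\rho_r\le\frac2L+CLn^{-1/5}+\frac2{b_R}\le C\sigma_n^2.\]
Chebyshev's inequality and the union bound now give \eqref{unifU}, since $K$ is arbitrary.

For $r\ge2$, we have $S_r/b_r=1+X_r-(r/L)X_{r-1}$, while $S_1/b_1=1+X_1+1/L$. So \eqref{unifS} follows from \eqref{unifU}, the identity $1+(1-\alpha)g_\alpha(y)=y^{1-\alpha}$, and the fact that $g_\alpha(y)$ is Lipschitz on $[0,3]\times[1/K,K]$.

Suppose that \eqref{unifU} held with $o_{\PP}$ and with exponential variables $E'$ in place of $E$. By \eqref{cond}, $X_2-g_{2/L}(E)=O_{\PP}(1/L)=o_{\PP}(\sigma_n)$. Hence $E'-E=o_{\PP}(\sigma_n)$, and we may take $E'=E$. Choose $r\in\{1,R\}$ with the smaller $b_r$. Then $b_r\le L$, and $\sigma_n$ has the order $b_r^{-1/2}$. Along a subsequence, either $r=1$ or $r/L\to\e$. By \eqref{fg}, given $E=y$, the ratio $\Var(U_r\mid\tau)/b_r$ tends to $y$ in the first case and to $y^{1-\e}/(\e-1)$ in the second. By the central limit theorem for binomial laws, $U_r$ is therefore not within $o_{\PP}(\sqrt{b_r})$ of any function of $E$. This is a contradiction.
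\end{proof}

\begin{proof}[Proof of Theorem \ref{wass}]
Let $\alpha\le\frac12$. By \eqref{fg}, $|f(y)-g(y)|\le C\varepsilon(1+y^2)$. Since $Y^{1-\alpha}\ge YE^{-\alpha}$, \eqref{Y} gives $0\le g(E)-g(Y)\le2E^{-\alpha}(E-Y)\le E^{2-\alpha}/n$. Therefore
\begin{equation}\label{L1}
\frac nb\int_0^1|\Phi-\Psi|\dd u\le d_W\bigl(f(Y),g(E)\bigr)\le C\varepsilon.
\end{equation}
Comparing $U_r$ with $\lceil nw(Y)\rceil$ by means of \eqref{mix}, we get
\[d_W\bigl(U_r,nw(Y)\bigr)\le1+\sum_{k=1}^{n-1}\Bigl(\EE|\Phi-\Psi|(\beta_k)+|\Delta_k|+|\Phi-\Psi|(k/n)\Bigr).\]
The first terms sum to $(n-1)\int_0^1|\Phi-\Psi|\dd u$. The third terms sum to at most $n\int_0^1|\Phi-\Psi|\dd u+2$, because $\Phi-\Psi$ has total variation at most $2$. By Lemma \ref{smooth}, \eqref{geom}, and \eqref{F},
\[\sum_k|\Delta_k|\le\int_0^1u|\Psi''(u)|\dd u\le2\int_0^\infty|\alpha-y|\e^{-y}\dd y\le3.\]
Dividing by $b$ and using \eqref{L1}, we conclude that $d_W(X_r,g(E))\le C\varepsilon$.

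Since $1+\alpha\le a/b\le1/(1-\alpha)$, it follows that
\[d_W\Bigl(\frac{U_r}b,\frac{E^{1-\alpha}}{1-\alpha}\Bigr)\le C(\varepsilon+\alpha^2).\]
The monotone coupling is optimal for $d_W$, so Taylor's formula in $\alpha$ gives
\[d_W\Bigl(\frac{E^{1-\alpha}}{1-\alpha},E\Bigr)=\EE\Bigl|\frac{E^{1-\alpha}}{1-\alpha}-E\Bigr|=\alpha\,\EE\bigl(E|1-\ln E|\bigr)+O(\alpha^2).\]
For $r\ge2$, we have $\varepsilon\le\alpha^2+\alpha^r\le2\alpha^2$, which proves the expansion. For $r=1$, we obtain the upper bound $C/L$. The matching lower bound holds because the mean distance from $E$ to the lattice $L^{-1}\mathbb Z$ is at least $c/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ref}]
Let $\tau_m$ be the first time at which all $N_i$ exceed $m$. Then $E_n=-n\ln(1-Q_m(\tau_m))$ is $\mathsf{Exp}(1)$-distributed. Since $Q_m(t)\ge\e^{-t}$, we have $t\ge\ln n$. As $Q_m(t)\to0$, the central limit theorem then gives $(t-m)/\sqrt t\to\infty$.

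Put $\alpha=(r-m)/(t-m)$. For large $n$, we have $\pi_r(t)\ge1/n\ge\pi_m(t)$, and so
\[0\ge\sum_{j=m+1}^r\ln\frac jt\ge\int_m^r\ln\frac zt\dd z\ge\frac{(t-m)^2}t\int_0^\alpha\ln v\dd v.\]
In the last step we substituted $z=m+(t-m)v$ and used the concavity of the logarithm. Hence $\alpha\le\e$ and $r\le\e t$.

Let $t(s)=t(1+s/(t-m))$. For $j\in\{m,r\}$,
\begin{equation}\label{ratio}
\frac{\pi_j(t(s))}{\pi_j(t)}=\exp\Bigl(-s\,\frac{t-j}{t-m}-\eta_j(s)\Bigr),
\end{equation}
where $\eta_j(s)\ge0$, and $\eta_j(s)=O(t/(t-m)^2)\to0$ uniformly for bounded $s$. Take $j=m$. Since $Q_m(z)=\int_z^\infty\pi_m$, dominated convergence gives $nQ_m(t(s))=Q_m(t(s))/Q_m(t)\to\e^{-s}$. By monotonicity, $\tau_m=t(G_n)$ with $G_n=-\ln E_n+o_{\PP}(1)$.

Given $\tau_m$, the variable $S_{r,m}$ differs by at most $1$ from a binomial variable with parameters $n-1$ and $\pi_r(\tau_m)/(1-Q_m(\tau_m))$. By \eqref{ratio} with $j=r$, the mean of the latter is $n\pi_r(t)\bigl(E_n^{1-\alpha}+o_{\PP}(1)\bigr)$. Chebyshev's inequality completes the proof.
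\end{proof}

\section{Proof of Theorems \ref{univ}, \ref{class}, and \ref{iff}}

In this section the probabilities $p_i$ are arbitrary.

\begin{proof}[Proof of Theorem \ref{univ}]
Condition on $(\tau,I)$, and denote the conditional mean by $\EE'$. Write $M_j=M_j(\tau)$ and $m_j=\EE'U_j=1+\sum_{i\ne I}q_j(\lambda_i\tau)$. We have $1-\e^{-E}\le\sum_i\e^{-\lambda_i\tau}\le E$. So $M_r\ge1-\e^{-E}$ and, by \eqref{q}, $|m_j-M_j|\le1+E$. Therefore
\[\sqrt{M_r}\,\sup_{j\ge r}\frac{|m_j-M_j|}{M_j}\le\frac{1+E}{\sqrt{1-\e^{-E}}},\]
and the right-hand side has a finite mean.

Let $\xi_i$ be independent symmetric signs. Given the counts, the sum $\sum_{i\ne I}\xi_i\mathbf 1\{N_i(\tau)\le j\}$ is a martingale in $j$. The usual symmetrization inequality and Doob's inequality give
\[\EE'\max_{j\le J}(U_j-m_j)^2\le4\,\EE'\max_{j\le J}\Bigl(\sum_{i\ne I}\xi_i\mathbf 1\{N_i(\tau)\le j\}\Bigr)^2\le16M_J.\]
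Split the indices $j\ge r$ into the blocks $2^k\le M_j/M_r<2^{k+1}$, using monotone convergence for an infinite block. We obtain
\[\EE'\sup_{j\ge r}\frac{(U_j-m_j)^2}{M_j^2}\le\sum_{k=0}^\infty\frac{16\cdot2^{k+1}M_r}{4^kM_r^2}=\frac{64}{M_r}.\]
The two estimates prove the theorem.
\end{proof}

For fixed $j$, the function $M_j$ is close to $D_j(t)=(-t)^j\Lambda^{(j)}(t)/j!$. To see this, introduce the measures
\[\nu_t=\sum_{i=1}^n\sum_{k=1}^\infty\frac{\e^{-k\lambda_it}}k\,\delta_{k\lambda_it}.\]
For $\eta>-1$,
\begin{equation}\label{nu}
\Lambda((1+\eta)t)=\int\e^{-\eta v}\nu_t(\mathrm dv),\qquad j!\,D_j((1+\eta)t)=(1+\eta)^j\int v^j\e^{-\eta v}\nu_t(\mathrm dv).
\end{equation}
In particular,
\begin{equation}\label{decay}
j!\,D_j((1+\eta)t)\le\Lambda(t)\,j^j(1+1/\eta)^j,\qquad\eta>0.
\end{equation}

Suppose that $\Lambda(t)\le K$, and put $H_l=\sum_i(\lambda_it)^l\e^{-\lambda_it}$. Then $M_j(t)=\sum_{l\le j}H_l/l!$ and $H_0\le K$. By H\"older's inequality, $H_l\le K^{1-l/j}H_j^{l/j}$ for $l\le j$. Moreover, $0\le j!\,D_j(t)-H_j\le C_jH_0$, because the function $\sum_{k\ge2}k^{j-1}z^j\e^{-(k-1)z}$ is bounded on $(0,\infty)$. Thus
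\begin{equation}\label{MD}
|M_j(t)-D_j(t)|\le C_{j,K}\bigl(1+D_j(t)^{1-1/j}\bigr).
\end{equation}
Let $\ell_n\to\infty$. By \eqref{MD} and Theorem \ref{univ}, if one of the three sequences
\begin{equation}\label{three}
U_j/\ell_n^j,\qquad M_j(\tau)/\ell_n^j,\qquad D_j(\tau)/\ell_n^j
\end{equation}
is tight, then so are the others, and their differences are $o_{\PP}(1)$.

Given $\theta_n>0$, we use the notation
\[t_n(y)=\Lambda^{-1}(y),\qquad\phi_n(s)=\Lambda\bigl(\theta_n(1+s/\ell_n)\bigr),\qquad s_n(y)=\phi_n^{-1}(y)=\ell_n\Bigl(\frac{t_n(y)}{\theta_n}-1\Bigr).\]
By \eqref{nu}, $\phi_n$ is the Laplace transform of the image $\mu_n$ of $\nu_{\theta_n}$ under $v\mapsto v/\ell_n$.

\begin{lemma}\label{transfer}
Let $\ell_n\to\infty$ and $\mu\in\mathcal M$. If $\phi_n(s)\to\phi_\mu(s)$ whenever $\phi_\mu(s)<\infty$, then \eqref{classeq} holds.
\end{lemma}

\begin{proof}
The function $\phi_n$ is analytic for $\operatorname{Re}s>-\ell_n$, and $|\phi_n(s)|\le\phi_n(\operatorname{Re}s)$. By Vitali's theorem, all its derivatives converge locally uniformly on $(s_*,\infty)$. If $y>\mu\{0\}$, then $s_n(y)\to\phi_\mu^{-1}(y)$, and so
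\[j!\,D_j(t_n(y))/\ell_n^j=\bigl(1+s_n(y)/\ell_n\bigr)^j\bigl|\phi_n^{(j)}(s_n(y))\bigr|\to V_j^\mu(y).\]
If $y<\mu\{0\}$, then $s_n(y)\to\infty$. By \eqref{decay}, the left-hand side is then at most $\phi_n(0)j^j(1/\ell_n+1/s_n(y))^j\to0$. Since $\tau=t_n(E)$, the comparison of the sequences \eqref{three} gives convergence of finite-dimensional distributions, which is \eqref{classeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $V$ be the limit of $U_r/\ell_n^r$, and define $y_0\ge0$ by $\PP\{V>0\}=\e^{-y_0}$. By \eqref{three}, $M_r(t_n(E))/\ell_n^r\xrightarrow dV$. The function $y\mapsto M_r(t_n(y))$ is increasing. Hence, for each $y>y_0$, the sequence $M_r(t_n(y))/\ell_n^r$ is bounded away from $0$ and $\infty$. By \eqref{MD}, so is $D_r(t_n(y))/\ell_n^r$.

Fix $y>y'>y_0$, and write $t_n(y')=(1+\eta_n)t_n(y)$. By \eqref{nu} and the inequalities of Jensen and H\"older,
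\[y'\ge y\exp\Bigl(-\eta_n\bigl(r!\,D_r(t_n(y))/y\bigr)^{1/r}\Bigr).\]
Thus $\ell_n\eta_n$ is bounded away from $0$. By \eqref{decay}, $r!\,D_r(t_n(y'))\le yr^r(1+1/\eta_n)^r$, so $\ell_n\eta_n$ is also bounded above.

Take $\theta_n=t_n(y_0+1)$. We have just shown that $s_n(y)$ is bounded for each $y>y_0$, and that $s_n(y')-s_n(y)$ is bounded away from $0$. From any subsequence, extract one along which $s_n(y)\to s(y)$ for all rational $y>y_0$. The function $s$ is strictly decreasing, and $s_*=\inf_ys(y)<0$.

For each $z>s_*$, the sequence $\phi_n(z)$ is eventually bounded. Since negative $z$ are allowed, the measures $\mu_n$, which have mass $y_0+1$, are tight. Along a further subsequence they converge weakly to some $\mu$. By uniform integrability, $\phi_n\to\phi_\mu$ on $(s_*,\infty)$, and by monotonicity the convergence is locally uniform. Hence $\phi_\mu(s(y))=y$ for all rational $y>y_0$. It follows that $\mu\in\mathcal M$ and that $\phi_\mu$ is finite exactly on $(s_*,\infty)$. Lemma \ref{transfer} now yields \eqref{classeq}.

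For the converse, first let $\mu=\omega_0\delta_0+\sum_{k=1}^d\omega_k\delta_{v_k}$ with $v_k>0$. Any positive numbers can serve as the products $\lambda_i\theta_n$, since $\theta_n$ may be chosen to make the $p_i$ sum to $1$. For large $\ell$, take $\lfloor\omega_k\e^{\ell v_k}\rfloor$ types with $\lambda_i\theta_n=\ell v_k$, $k=1,\ldots,d$. If $\omega_0>0$, add one type with $\lambda_i\theta_n=-\ln(1-\e^{-\omega_0})$. With $\ell_n=\ell\to\infty$, we get $n\to\infty$ and $\phi_n\to\phi_\mu$ on $\mathbb R$.

For a general $\mu\in\mathcal M$, consider its images under the maps $v\mapsto\min\{d,\lceil dv\rceil/d\}$, $d\in\mathbb N$. They are finitely supported. By dominated convergence, their Laplace transforms tend to $\phi_\mu$ on $(s_*,\infty)$. A diagonal choice gives $\phi_n\to\phi_\mu$ at the rational points of this interval, and hence on all of it. It remains to apply Lemma \ref{transfer}.
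\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We first show that $T_0$ may be replaced by $n\tau$ in (c). Given $T_0$, the variable $n\tau$ is a sum of $T_0\ge n$ independent $\mathsf{Exp}(1)$ variables. Hence $\EE(n\tau/T_0-1)^2\le1/n$. With $z_i=\lambda_it$, the density of $\ln\tau$ at $\ln t$ equals
\[\sum_iz_i\e^{-z_i}\prod_{k\ne i}(1-\e^{-z_k}).\]
Without the factors $z_i$, the terms are probabilities of disjoint events. So those with $z_i\le\ln n$ contribute at most $\ln n$. For $n\ge3$, each of the others is at most $(\ln n)/n$. Thus the density is at most $2\ln n$, and
\[d_K(T_0,n\tau)\le\PP\bigl\{|\ln(n\tau/T_0)|>n^{-1/4}\bigr\}+2n^{-1/4}\ln n\to0.\]

Assume (c). Then $A_n/B_n\to\infty$, because $T_0>0$ and the Gumbel law is unbounded below. With $\theta_n=A_n/n$ and $\ell_n=A_n/B_n$, statement (c) for $n\tau$ says that $\phi_n(s)\to\e^{-s}$ for all $s$. Lemma \ref{transfer} with $\mu=\delta_1$ gives (b). Clearly, (b) implies (a).

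Assume (a). Since $U_r\ge1$, we have $c_n\to\infty$. Put $\ell_n=(r!\,c_n)^{1/r}$ and follow the preceding proof, in which now $y_0=0$ and $\theta_n=t_n(1)$. Every subsequence has a further one along which $\phi_n\to\phi_\mu$, where $\mu\in\mathcal M$ has mass $1$ and $V_r^\mu(E)\sim\mathsf{Exp}(1)$. Then $\mu\{0\}=0$, and the continuous increasing function $V_r^\mu$ must be the identity. This means that
\[\int v^r\e^{-sv}\mu(\mathrm dv)=\int\e^{-sv}\mu(\mathrm dv),\qquad s\ge0.\]
By uniqueness of Laplace transforms, $v^r=1$ for $\mu$-almost all $v$, so $\mu=\delta_1$. Hence $\phi_n(s)\to\e^{-s}$ along the whole sequence. This is (c) with $A_n=n\theta_n$ and $B_n=A_n/\ell_n$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{main} allows any $r$ for equal probabilities, and Theorem \ref{class} allows any probabilities for fixed $r$. When both are free, Theorem \ref{univ} still applies, but the limits no longer form a special family: every law on $[0,1]$ is a limit of $U_n^{(n)}/n$.

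To see this, note that a common factor in the rates does not affect $U_r^{(n)}$. Take $\lambda_1=1$ and $\lambda_i=n/v_i$ for $i\ge2$. Here the $v_i\in(0,\sqrt n\,]$ are chosen so that their empirical law tends to a given law $\nu$ on $[0,\infty]$. Then $\tau$ converges in distribution to $\tau'\sim\mathsf{Exp}(1)$, and $M_n(t)/n\to\nu((t,\infty])$ at all continuity points. By Theorem \ref{univ}, $U_n^{(n)}/n\xrightarrow d\nu((\tau',\infty])$. A suitable choice of $\nu$ gives this variable any prescribed law on $[0,1]$.

Some questions remain. We have not identified the asymptotic constants in Theorem \ref{main}, and Theorem \ref{ref} comes without a rate. A two-sided bound uniform in both $m$ and $r$ would be of interest. We also do not know whether subsequences are needed in \eqref{classeq}, that is, whether the law of a single coordinate $V_r^\mu(E)$ always determines the law of the whole sequence. By Theorem \ref{iff}, it does when that coordinate is exponential.

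\end{document}
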